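# Concurrent Stochastic Games with Stateful-discounted and Parity Objectives: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asadi, Chatterjee, Saona, and Svoboda studied the approximation of the limit value of stateful-discounted objectives, and of the value of parity objectives, in concurrent stochastic games. They showed that both problems (a) belong to TFNP[NP]; and (b) are solvable in a time bound whose exponent is logarithmic in the number of actions. We give a short proof of both results, based on two observations. First, whether a discounted value reaches a threshold depends only on the signs of certain determinants, and these signs are constant for rapidly decreasing discount factors. Second, a slightly convex distortion of the value vector absorbs the error made by rounding an optimal strategy. The argument needs no perturbation theory of Markov chains and no NP oracle. It therefore also gives the stronger TFNP bound, recently obtained for parity objectives by Asadi and Chatterjee.

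## 1 Introduction

This paper simplifies the proof of the main results of [1]. We recall the setting and the earlier proofs, and then explain which steps are removed.

**Concurrent stochastic games.** In the model of Shapley [14], two opponents repeatedly pick actions at the same time. Their joint choice determines the law of the next state.

**Objectives and values.** A stateful-discounted objective is a discounted sum of rewards in which the discount factor varies with the state. Sending the factors to zero, one after another, gives the limit value. This quantity covers both the mean-payoff value [11] and the parity value [8, 10].

**Computational problems.** These values can be irrational, so the task is to compute them up to an additive error $\varepsilon$.

**Previous results.** Frederiksen and Miltersen [9] used floating-point strategies to obtain TFNP[NP] for reachability, and Bose, Ibsen-Jensen, and Totzke [6] did so for mean payoff. For one discount factor, Attia and Oliu-Barton [3] characterized the value by an auxiliary matrix game. From it, Oliu-Barton [12] derived an explicit sufficiently small discount factor and a bisection algorithm. The paper [1] extends both lines of work to several discount factors.

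Recently, Asadi and Chatterjee [2] removed the NP oracle by guessing bounds on the values together with the strategies. For parity objectives, they rely on the approximation theorem of [1].

**Our contributions.** We prove the time bounds of [1], and its complexity bounds with TFNP in place of TFNP[NP]. The contribution is the proof, and no lemma of [1] or [2] is assumed.

| Step | Earlier proofs | This proof |
|---|---|---|
| From limit value to discounted value | Inductive root bound, Shapley–Snow kernels, continuity of the auxiliary game, and a limit function ([1], reused in [2]) | Signs of minors (Theorem 7) |
| Short strategies | Patience bounds and continuity theorems for Markov decision processes (MDPs) [1, 2] | Inequality (5) |
| Checking a strategy | A floating-point Markov chain solver and an NP oracle [1], or a separate construction of value bounds for the induced MDPs [2] | The same inequality (5) |

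*Table 1: Ingredients of the proofs.*

**Technical contributions.** Section 4 shows that the leading binary digits of the discounted value are constant on an explicit region of discount factors. Section 6 rounds an optimal strategy and the value vector together, so that Shapley's inequalities are preserved term by term.

## 2 Preliminaries

We follow the notation of [1]. We write $[k]=\{1,\dots,k\}$, and $\log$ and $\exp$ have base 2.

**Games and strategies.** A concurrent stochastic game (CSG) $G=(\mathcal S,\mathcal A,\mathcal B,\delta)$ has $n$ states and at most $m$ actions per player, where $m\ge2$. If the players choose $a\in\mathcal A$ and $b\in\mathcal B$ at state $s$, the next state has law $\delta(s,a,b)$. A strategy maps histories to distributions over actions. It is *stationary* if it looks only at the current state, and *pure* if it does not randomize.

**Objectives.** Player 1 maximizes, and Player 2 minimizes, the expectation of a function of the play $s_0,a_0,b_0,s_1,\dots$

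- *Parity.* Given $p\colon\mathcal S\to\{0,\dots,d\}$ with $d\geq 1$, the payoff is 1 if the least priority seen infinitely often is even, and 0 otherwise.
- *Stateful-discounted.* Given rewards $r(s,a,b)\in[0,1]$, an assignment $\chi\colon\mathcal S\to[d]$, and $\lambda\in(0,1]^d$, let $\Lambda(s)=\lambda_{\chi(s)}$. The payoff is
$$\sum_{i\ge0}r(s_i,a_i,b_i)\,\Lambda(s_i)\prod_{j<i}\bigl(1-\Lambda(s_j)\bigr).$$

**Values.** The values of these games are denoted by $\mathrm{val}_p$ and $\mathrm{val}_\Lambda$. We view $\Lambda(s)$ as a stopping probability. Let $\mathcal S^+=\mathcal S\cup\{\bot,\top\}$, and define a distribution $q_{sab}$ on $\mathcal S^+$ by
$$q_{sab}(t)=\begin{cases}(1-\Lambda(s))\,\delta(s,a,b)(t)&t\in\mathcal S,\\ \Lambda(s)\,r(s,a,b)&t=\top,\\ \Lambda(s)\,(1-r(s,a,b))&t=\bot.\end{cases}$$

**Theorem 1 (Shapley [14]).** *The stateful-discounted game has a value. Extended by $v(\bot)=0$ and $v(\top)=1$, the vector $v=\mathrm{val}_\Lambda$ is the only one such that, for each $s\in\mathcal S$, the matrix game $\bigl(\sum_tq_{sab}(t)v(t)\bigr)_{a,b}$ has value $v(s)$. Optimal mixed actions in these matrix games form optimal stationary strategies $\sigma^*$ and $\tau^*$. In particular, for all $s\in\mathcal S$,*
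$$\sum_{a,t}\sigma^*(s,a)\,q_{sab}(t)\,\bigl(v(t)-v(s)\bigr)\ge0\qquad\text{for all }b,\tag{1}$$
$$\sum_{b,t}\tau^*(s,b)\,q_{sab}(t)\,\bigl(v(t)-v(s)\bigr)\le0\qquad\text{for all }a.\tag{2}$$

The *limit value* is
$$\mathrm{val}_\chi(s)=\lim_{\lambda_1\to0^+}\cdots\lim_{\lambda_d\to0^+}\mathrm{val}_\Lambda(s).$$
It is well defined for a standard reason. By Theorem 1, $\mathrm{val}_\Lambda(s)$ is a bounded semialgebraic function of $\lambda$. Such a function has a one-sided limit in each variable, and the limit is again bounded and semialgebraic [5].

Like [1], we handle parity objectives through the following known reduction.

**Theorem 2 ([8, Theorem 4], [10, Section 2.2]).** *Given a CSG and a priority function $p$, let $\chi(s)=p(s)+1$. Let $r(s,a,b)$ be $1$ if $p(s)$ is even and $0$ otherwise. Then $\mathrm{val}_p=\mathrm{val}_\chi$.*

**Approximate value problems.** Probabilities and rewards are rationals of at most $\mathrm B$ bits. After rounding it down, we assume that $\varepsilon\le1/4$ is a power of two, written in fixed-point binary.

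> **LimitValue.** Given $G,s_0,r,\chi,\varepsilon$, find $z$ with $|z-\mathrm{val}_\chi(s_0)|\le\varepsilon$.
>
> **ParityValue.** Given $G,s_0,p,\varepsilon$, find $z$ with $|z-\mathrm{val}_p(s_0)|\le\varepsilon$.

Discount factors assigned to no state can be deleted, so we assume $d\le n$ in LimitValue.

A problem is in TFNP if a polynomial-time verifier accepts, for every instance, some polynomial-size pair of an answer and a witness, and never accepts a wrong answer. In TFNP[NP], the verifier may also query an NP oracle.

## 3 Overview of Results

**Previous results.** The main results of [1] are the two theorems below, with TFNP[NP] in their first items. For parity objectives, the improvement to TFNP is due to [2].

**Our contributions.** We prove both theorems from Theorems 1 and 2 and textbook linear programming.

**Theorem 3 (LimitValue).** *The LimitValue problem*

1. *belongs to TFNP, and hence to TFNP[NP]; and*
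2. *is solvable in time $\exp\bigl(\mathcal O(nd\log m+\log\mathrm B+\log\log(1/\varepsilon))\bigr)$.*

**Theorem 4 (ParityValue).** *Both assertions of Theorem 3 hold for the ParityValue problem.*

## 4 Mathematical Properties

This section replaces the iterated limit by one explicit choice of discount factors (Theorem 7). Section 4.1 fixes the parameters, and Section 4.2 controls the signs of polynomials. Section 4.3 turns a threshold question into linear inequalities, and Section 4.4 combines these facts.

### 4.1 Notations

Fix an instance of LimitValue. Let
$$\eta=2^{-\kappa}=\varepsilon/8,\qquad \mathcal Z=\{0,\eta,2\eta,\dots,1\}.$$
Let $Q$ be the product of $2^\kappa$ and the denominators of all probabilities and rewards. Define
$$N=nm^n,\qquad K=\lceil\log(4mQ)\rceil=\mathcal O(\kappa+n^2m^2\mathrm B),\qquad\lambda_0=2^{-K}.$$
We work in the region
$$\mathcal R=\bigl\{(\lambda_1,\dots,\lambda_d):0<\lambda_i\le\lambda_{i-1}^{2N}\text{ for all }i\in[d]\bigr\}.$$
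It contains the point $\lambda^*$ given by $\lambda_i^*=2^{-K(2N)^i}$, whose discount function we call $\Lambda^*$. Since $2n\le m^n$,
$$\log(1/\lambda_i^*)\le Km^{2nd}\qquad\text{for all }i\in[d].\tag{3}$$

The degree of a polynomial $P$ is its total degree. Its norm $\|P\|$ is the sum of the absolute values of its coefficients. This norm is subadditive and submultiplicative, so every square matrix of polynomials satisfies
$$\|\det(P_{ij})\|\le\prod_i\sum_j\|P_{ij}\|.\tag{4}$$

### 4.2 Signs of Polynomials with Integer Coefficients

On $\mathcal R$, a single monomial outweighs all the others.

**Lemma 5.** *Consider $P\in\mathbb Z[\lambda_1,\dots,\lambda_d]$ of degree at most $N$ and norm at most $\lambda_0^{-N}$. Then $P$ has constant sign ($-$, $0$, or $+$) on $\mathcal R$.*

*Proof.* Assume $P\neq0$. Among its monomials, take the one $\lambda^\alpha$ for which $(\alpha_d,\dots,\alpha_1)$ is lexicographically least. Let $\lambda^\beta$ be another monomial of $P$, and let $i$ be the largest index with $\beta_i\ne\alpha_i$. Then $\beta_i>\alpha_i$. On $\mathcal R$ we have $1>\lambda_0\ge\dots\ge\lambda_d$, and therefore
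$$\frac{\lambda^\beta}{\lambda^\alpha}\le\lambda_i\prod_{1\le j<i}\lambda_j^{-\alpha_j}\le\lambda_i\lambda_{i-1}^{-N}\le\lambda_{i-1}^N\le\lambda_0^N.$$
So the other terms sum to at most $(\|P\|-1)\lambda_0^N\lambda^\alpha<\lambda^\alpha$ in absolute value. The coefficient of $\lambda^\alpha$ is a nonzero integer, and it determines the sign. ∎

### 4.3 Characterization of Stateful-discounted Value

The construction in this subsection is due to Attia and Oliu-Barton [3], and was adapted to several discount factors in [1]. We prove the one property that we need.

**Auxiliary matrix.** Fix $\Lambda$ and $z\in\mathbb R$. Stationary strategies $\sigma,\tau$ induce a transition matrix $\delta^{\sigma,\tau}$, a vector $r^{\sigma,\tau}$ of expected one-step rewards, and a vector $\nu^{\sigma,\tau}$ of expected payoffs. Let
$$M=\mathrm{Id}-\mathrm{diag}(\mathbf 1-\Lambda)\,\delta^{\sigma,\tau}.$$
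Conditioning on the first step gives $M\nu^{\sigma,\tau}=\mathrm{diag}(\Lambda)\,r^{\sigma,\tau}$. Since $M\mathbf 1=\Lambda$, we get
$$M(\nu^{\sigma,\tau}-z\mathbf 1)=\mathrm{diag}(\Lambda)(r^{\sigma,\tau}-z\mathbf 1).$$
Let $M_z$ be $M$ with column $s_0$ replaced by this right-hand side, and let $f(\sigma,\tau)=\det M_z$. The matrix $W_\Lambda(z)$ has the entries $f(i,j)$, where $i$ and $j$ range over the pure stationary strategies of Players 1 and 2. It has at most $m^n$ rows and at most $m^n$ columns.

We call a matrix $W$ *feasible* if $y^\top W\ge0$ for some nonzero vector $y\ge0$.

**Lemma 6.** *We have $\mathrm{val}_\Lambda(s_0)\ge z$ if and only if $W_\Lambda(z)$ is feasible.*

*Proof.* Write $W=W_\Lambda(z)$. Every matrix on the segment from $\mathrm{Id}$ to $M$ is strictly diagonally dominant, hence invertible, so $\det M>0$. By Cramer's rule, $f(\sigma,\tau)$ has the sign of $\nu^{\sigma,\tau}(s_0)-z$.

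Row $s$ of $M_z$ is the average, with weights $\sigma(s,a)\tau(s,b)$, of the rows obtained when $(a,b)$ is played at $s$. As the determinant is linear in each row,
$$f(\sigma,\tau)=\hat\sigma^\top W\hat\tau,$$
where $\hat\sigma(i)=\prod_s\sigma(s,i(s))$ and $\hat\tau(j)=\prod_s\tau(s,j(s))$ are probability vectors.

If $\mathrm{val}_\Lambda(s_0)\ge z$, then $f(\sigma^*,j)\ge0$ for all $j$, so $y=\hat\sigma^*$ shows feasibility. Otherwise $f(i,\tau^*)<0$ for all $i$. Then $y^\top W\hat\tau^*<0$ for every nonzero $y\ge0$, so $W$ is not feasible. ∎

### 4.4 Approximation of Limit Value

**Theorem 7.** *Let $z^*$ be the largest element of $\mathcal Z$ with $z^*\le\mathrm{val}_{\Lambda^*}(s_0)$. Then both $\mathrm{val}_{\Lambda^*}(s_0)$ and $\mathrm{val}_\chi(s_0)$ lie in $[z^*,z^*+\eta]$.*

We first prove a fact that is familiar from the theory of oriented matroids [4].

**Lemma 8.** *Consider real matrices $W$ and $W'$ of the same shape whose corresponding minors have the same sign. If $W$ is feasible, then so is $W'$.*

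*Proof.* Let $D$ be the number of rows, and let $H=[\,\mathrm{Id}\mid W\,]$ and $H'=[\,\mathrm{Id}\mid W'\,]$. Expanding along the unit columns shows that the determinant of any $D$ columns of $H$ has the same sign as its counterpart in $H'$.

The cone $\{y:y^\top H\ge0\}$ is pointed and nonzero, so it has an extreme ray. A generator $y$ of this ray is orthogonal to $D-1$ linearly independent columns $h_1,\dots,h_{D-1}$ of $H$ [13, Chapter 8]. Hence, for some $c\ne0$,
$$y^\top h=c\det(h_1,\dots,h_{D-1},h)\qquad\text{for all }h\in\mathbb R^D.$$
Define $y'$ by the same formula, using the corresponding columns $h_1',\dots,h_{D-1}'$ of $H'$. Then $y'^\top H'$ and $y^\top H$ have the same sign in every coordinate. Thus $y'\ge0$, $y'\ne0$, and $y'^\top W'\ge0$. ∎

*Proof of Theorem 7.* Fix $z\in\mathcal Z$ and regard $\lambda_1,\dots,\lambda_d$ as variables. For pure strategies that play $(a,b)$ at $s$, row $s$ of $M_z$ consists of
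$$\Lambda(s)\bigl(r(s,a,b)-z\bigr)\qquad\text{and}\qquad \mathrm{Id}_{st}-(1-\Lambda(s))\,\delta(s,a,b)(t)\quad(t\ne s_0).$$
So the entries of $QM_z$ are integer polynomials of degree at most 1, and their norms sum to at most $4Q$ in each row. By (4), the entries of $Q^nW_\Lambda(z)$ are integer polynomials of degree at most $n$ and norm at most $(4Q)^n$. By (4) again, the minors of $Q^nW_\Lambda(z)$ have degree at most $N$ and norm at most
$$\bigl(m^n(4Q)^n\bigr)^{m^n}=(4mQ)^N\le\lambda_0^{-N}.$$

By Lemma 5, these minors have constant signs on $\mathcal R$. By Lemmas 8 and 6, the inequality $\mathrm{val}_\Lambda(s_0)\ge z$ therefore holds either everywhere or nowhere on $\mathcal R$. This is true for each $z\in\mathcal Z$, and all values lie in $[0,1]$. Hence
$$z^*\le\mathrm{val}_\Lambda(s_0)\le z^*+\eta\qquad\text{for all }\lambda\in\mathcal R.$$
Whenever $\lambda_1,\dots,\lambda_{i-1}$ satisfy their constraints in $\mathcal R$, every sufficiently small $\lambda_i$ satisfies the next one. So both bounds survive the successive limits $\lambda_d\to0^+,\dots,\lambda_1\to0^+$. ∎

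**Remark 9 (Novelty).** Testing thresholds on a grid comes from [12]. The shape of $\mathcal R$, and a quantitative form of Lemma 5, come from [1]. Both papers track the *value* of $W_\Lambda(z)$ and its normalized limit. Tracking only feasibility makes that analysis unnecessary.

## 5 Algorithms for LimitValue and ParityValue

By Theorem 7, it suffices to find $z^*$. As in [12, 1], we do so by bisection. We use that rational determinants and linear programs can be computed and solved in polynomial time [13].

> **Algorithm 1.** Input: $G,s_0,r,\chi,\varepsilon$.
> 1. Write out $\lambda_1^*,\dots,\lambda_d^*$ in binary.
> 2. By binary search, find and return the largest $z\in\mathcal Z$ for which the linear program
> $$y\ge0,\qquad \mathbf 1^\top y=1,\qquad y^\top W_{\Lambda^*}(z)\ge0$$
> has a solution.

*Proof of Theorem 3, Item 2.*

*Correctness.* By Lemma 6, the program has a solution exactly when $z\le\mathrm{val}_{\Lambda^*}(s_0)$. So the algorithm returns $z^*$, which is within $\eta$ of $\mathrm{val}_\chi(s_0)$ by Theorem 7.

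*Time complexity.* There are $\mathcal O(\kappa)$ rounds. Each computes at most $m^{2n}$ determinants of order $n$ and solves the resulting linear program. By (3), the entries of these determinants have $\mathcal O(Km^{2nd})$ bits. The total time is therefore polynomial in $m^{nd}$, $\mathrm B$, and $\log(1/\varepsilon)$, which is the stated bound. ∎

*Proof of Theorem 4, Item 2.* Run Algorithm 1 on the instance given by Theorem 2, which has at most $d+1\le2d$ discount factors. ∎

## 6 Complexities of LimitValue and ParityValue

This section certifies the discounted value without writing $\lambda^*$ out in full. Section 6.1 describes the number format, Section 6.2 constructs the certificates, and Section 6.3 gives the verifier. Throughout, $\Lambda=\Lambda^*$, and $q,v,\sigma^*,\tau^*$ are as in Theorem 1.

### 6.1 Sparse Numbers

A *sparse number* is an expression $\sum_ic_i2^{-e_i}$ whose rational coefficients $c_i$ and integer exponents $e_i$ are written in binary. This is essentially the power-series representation of [2]. By (3), each $q_{sab}(t)$ is a sparse number of polynomial size. The next fact is known [7, 2], and we include its proof.

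**Lemma 10.** *The sign of a sparse number is computable in polynomial time.*

*Proof.* Clear denominators, sort the terms so that $e_1\le e_2\le\cdots$, and fix $C=\sum_i|c_i|$. While at least two terms remain, apply the first applicable rule to the first two.

- If $c_1=0$, delete the first term.
- If $|c_1|2^{e_2-e_1}>C$, the first term outweighs the rest, so return its sign. This test needs no expansion when $e_2-e_1>\log C$.
- Otherwise, merge the two terms into $(c_12^{e_2-e_1}+c_2)2^{-e_2}$.

If one term remains, return its sign. Only the first coefficient is ever modified, and its absolute value stays at most $2C$. ∎

### 6.2 Certificates for Stateful-discounted Value

Following [2], a certificate pairs a strategy with a vector satisfying one-step inequalities. We allow a small slack and do not normalize the strategy.

**Definition 11.** A *certificate* is a pair of functions $x\colon\mathcal S^+\to[0,1]$ and $w\colon\mathcal S\times\mathcal A\to[0,1]$ such that $x(\bot)=0$ and, for all $s\in\mathcal S$ and $b\in\mathcal B$,
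$$\sum_aw(s,a)\ge\frac12,\qquad E(s,b):=\sum_{a,t}w(s,a)\,q_{sab}(t)\,\bigl(x(t)-x(s)\bigr)\ge-\eta\Lambda(s).$$

Every certificate bounds the value from below, and some short certificate is almost tight.

**Lemma 12.** *Every certificate satisfies $x\le v+2\eta$ on $\mathcal S$.*

*Proof.* Let $\mu$ be the maximum of $x-v$ on $\mathcal S$, attained at $s$. Independently draw $a$ proportionally to $w(s,\cdot)$ and $b$ from $\tau^*(s,\cdot)$, and then draw $t$ from $q_{sab}$. Definition 11 gives $\mathbb E[x(t)]\ge x(s)-2\eta\Lambda(s)$, and (2) gives $\mathbb E[v(t)]\le v(s)$. Moreover, $t\in\mathcal S$ with probability $1-\Lambda(s)$, and $x\le v$ on $\{\bot,\top\}$. Hence
$$\mu-2\eta\Lambda(s)\le\mathbb E[x(t)-v(t)]\le(1-\Lambda(s))\,\mu,$$
so $\mu\le2\eta$. ∎

**Lemma 13.** *There is a certificate, consisting of sparse numbers of polynomial size, that satisfies $x\ge v-2\eta$ on $\mathcal S$.*

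The idea is that (1) weighs upward moves of $v$ against downward moves. We shrink the gaps between consecutive values, and we shrink lower gaps slightly more than higher ones. Seen from any state, upward moves then gain a small factor over downward moves. That factor pays for rounding the strategy.

*Proof.* Let $\ell=\kappa+2n$ and $\theta=1-2^{-\ell}$. For $y\in[0,1]$, let $\langle y\rangle$ be $y$ truncated to its $\ell+1$ most significant binary digits, with $\langle0\rangle=0$. Then $\theta y\le\langle y\rangle\le y$.

*Rounding.* Let $0=u_0<u_1<\dots<u_k=1$ be the distinct values of $v$ on $\mathcal S^+$, so that $k\le n+1$. Define
$$g_i=\bigl\langle\theta^{2(k-i)}(u_i-u_{i-1})\bigr\rangle,\qquad x(t)=\sum_{i\in[k]:\,u_i\le v(t)}g_i,\qquad w(s,a)=\langle\sigma^*(s,a)\rangle.$$
The slope $g_i/(u_i-u_{i-1})$ lies between $\theta^{2(k-i)+1}$ and $\theta^{2(k-i)}$. In particular, $x\geq 0$ and
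$$v\ge x\ge\theta^{2k}v\ge v-2k\,2^{-\ell}\ge v-\eta.$$

*The key inequality.* Fix $s\in\mathcal S$ with $v(s)=u_j$, and let $c=\theta^{2(k-j)}$. The slopes with $i\le j$ are at most $c$, and those with $i>j$ are at least $c/\theta$. We claim that, for all $a\in\mathcal A$ and $t\in\mathcal S^+$,
$$w(s,a)\,\bigl(x(t)-x(s)\bigr)\ \ge\ c\,\sigma^*(s,a)\,\bigl(v(t)-v(s)\bigr).\tag{5}$$
There are two cases.

- If $v(t)\ge v(s)$, then $x(t)-x(s)\ge(c/\theta)(v(t)-v(s))\ge0$ and $w(s,a)\ge\theta\sigma^*(s,a)$.
- If $v(t)<v(s)$, then $0\le x(s)-x(t)\le c\,(v(s)-v(t))$ and $0\le w(s,a)\le\sigma^*(s,a)$.

In both cases, multiplying the two bounds gives (5). Now multiply (5) by $q_{sab}(t)$ and sum over $a$ and $t$. By (1), we obtain $E(s,b)\ge0$ for every $b$.

*Bounding the exponents.* Let $\rho=\eta\lambda_d^*/(n+m+1)$. Replace by zero every $g_i$ and every $w(s,a)$ that is smaller than $\rho$, and recompute $x$. Each $x(t)$ and each difference $x(t)-x(s)$ changes by at most $(n+1)\rho$. The weights at a state change by at most $m\rho$ in total.

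Since $|x(t)-x(s)|\le1$ and $\sum_aw(s,a)\le1$, each $E(s,b)$ changes by at most
$$(n+m+1)\rho=\eta\lambda_d^*\le\eta\Lambda(s).$$
We also have $\sum_aw(s,a)\ge\theta-m\rho\ge1-2\eta\ge1/2$. So the new pair is a certificate, and it satisfies $x\ge v-2\eta$.

Every remaining nonzero $g_i$ or $w(s,a)$ has the form $h2^{-e}$, with integers $0<h<2^{\ell+1}$ and $0\le e\le\ell+1+\log(1/\rho)$. By (3), $e$ has polynomially many bits. Finally, each $x(t)$ is a sum of at most $n+1$ such numbers. ∎

**Remark 14 (Novelty).** Floating-point strategies come from [9], and certificates made of strategies and sparse value bounds come from [2]. As outlined in [2, Section 3.2], that proof first rounds the strategies, using a patience bound and Solan's continuity theorem [15]. It then constructs value bounds for the induced MDPs. We claim no priority for rounding gaps between values as such. The simplification is that (5) handles the strategy and the values at once. It is a quantitative form of the classical fact that an increasing convex function of a submartingale is a submartingale.

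### 6.3 Limit and Parity Values Approximation

Let $\bar G$ be the game obtained by exchanging the players and replacing $r$ by $1-r$, with the same discount function $\Lambda^*$. Along every play, the weights of the rewards sum to 1, so $\bar G$ has value $1-v$ on $\mathcal S$. Lemmas 12 and 13 apply to $\bar G$ as well.

*Proof of Theorem 3, Item 1.*

*Procedure.* The verifier receives an answer $z\in\mathcal Z$ and two pairs $(x,w)$ and $(\bar x,\bar w)$, given as sparse numbers. It accepts if these pairs are certificates for $G$ and $\bar G$ respectively, and
$$x(s_0)\ge z-3\eta,\qquad\bar x(s_0)\ge1-z-3\eta.$$
Each condition asks for the sign of a sum of polynomially many products of at most three sparse numbers. Expanding the products gives a sparse number of polynomial size. By Lemma 10, the verifier runs in polynomial time.

*Soundness.* If the verifier accepts, Lemma 12 gives $v(s_0)\ge z-5\eta$ and $1-v(s_0)\ge1-z-5\eta$. Thus $|z-v(s_0)|\le5\eta$. By Theorem 7, $|z-\mathrm{val}_\chi(s_0)|\le6\eta\le\varepsilon$.

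*Completeness.* Take $z=z^*$, so that $|z-v(s_0)|\le\eta$. The polynomial-size certificates given by Lemma 13 for $G$ and $\bar G$ then pass every check. ∎

*Proof of Theorem 4, Item 1.* Apply the same verifier to the instance given by Theorem 2. ∎

**Concluding remarks.** The precision $\ell=\kappa+2n$ in Lemma 13 depends on neither the transition probabilities nor the discount factors, which affect only the exponents. The factor $d$ in the exponent of the running time arises only from writing $\lambda^*$ in binary. This proof does not settle the question, raised in [1], of whether that dependence can be made logarithmic.
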